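\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sy}{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\title{Uniqueness and the Feller property of polynomial diffusions on singular state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moments of a polynomial diffusion need not determine its law, so they give neither uniqueness nor the Feller property. We prove both properties for polynomial diffusions, and more generally for analytic diffusions of linear growth, on any closed state space on which the covariance degenerates conically. This local condition says that the squared intrinsic distance is a polynomial to leading order, up to noiseless coordinates. It allows matrix cones, determinantal varieties and cusps of arbitrarily high order. The process may start at, hit or stick to singular points, and no Feller condition, strictly inward drift or exponential moment is needed. The resulting semigroups are Feller in both the standard and the generalized sense. We also give a counterexample showing that, in the presence of jumps, a polynomial process with a well-posed martingale problem need not be Feller.
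\end{abstract}

\tableofcontents

\section{Introduction}

A Markov process is called polynomial if its semigroup maps polynomials to polynomials of at most the same degree \cite{CKT}. For diffusions this means that the drift is affine and the covariance quadratic. Cuchiero, M\"ollmann and Teichmann \cite{CMT} point out that the Feller property of these processes on general state spaces is unknown. They obtain the generalized Feller property after assuming that the martingale problem has a unique solution and that the semigroup preserves continuity \cite[Section 6.2]{CMT}.

For diffusions the second assumption follows from the first, so the real question is uniqueness in law. Filipovi\'c and Larsson \cite{FL} prove it when exponential moments exist, in dimension one, and for certain hierarchical systems. With jumps it can fail \cite{KK}. To see the difficulty, consider on the cone $\Sy^n_+$ of positive semidefinite matrices the equation
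\begin{equation}\label{eq:intro}
dS_t=b(S_t)\,dt+\sqrt{S_t}\,dW_t\sqrt{\alpha(S_t)}+\sqrt{\alpha(S_t)}\,dW_t^\top\sqrt{S_t},
\qquad \alpha(S)=I+\Phi(S),
\end{equation}
where $b$ is affine and $\Phi$ is a linear map preserving $\Sy^n_+$. Its $N$-th moments can grow like $e^{cN^2}$, and there is no hierarchy among the coordinates. Lipschitz methods apply only until the boundary is reached \cite{MPS}. The perturbation theories of Athreya, Barlow, Bass and Perkins \cite{ABBP,BP} and of Epstein and Mazzeo \cite{EM} treat orthants and manifolds with corners, where the model process is a product of one-dimensional ones. The cone $\Sy^n_+$ has no such structure at its singular points.

This article gives a uniqueness theorem which needs no product structure, no formula for a transition density and no stratification of the boundary. In Section~\ref{sec:notions} we introduce \emph{conic points}. At such a point the leading part of the covariance admits a polynomial $r$ whose gradient is the Euler vector field. Additional coordinates without noise are allowed, and they may feed back into all coefficients. Theorem~\ref{thm:main} gives uniqueness in law when each point is conic or can be treated by Lipschitz methods. In Section~\ref{sec:feller} we deduce the standard and the generalized Feller property, so that both assumptions of \cite{CMT} become conclusions for this class.

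The main idea is to treat $r$ as an extra real variable and to expand in power series in all the original coordinates. On monomials of weight $k$ the radial motion becomes a squared Bessel process whose dimension grows linearly in $k$. This produces a damping of order $k^2$. In a norm with large radius of convergence the damping dominates the entire model operator, however singular the boundary is. The noiseless coordinates are not damped. We truncate them at a degree equal to the resolvent parameter $\lambda$, which costs an error $O(e^{-c\lambda})$, and such an error does not affect the law at small times.

Several ingredients come from earlier work. Perturbation and localization are the method of Stroock and Varadhan \cite{SV}, and weighted H\"older estimates for Bessel operators are central in \cite{BP}. Dawson and March \cite{DM} used resolvent estimates in spaces of power series for Fleming--Viot operators. Absorbing a first order term by a loss of radius is the Cauchy--Kovalevskaya mechanism, and the final Laplace transform argument is classical, see \cite[Section 4.1]{Pazy}.

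Section~\ref{sec:examples} contains the applications. They include all analytic diffusions whose covariance is comparable to the Wishart covariance, in particular \eqref{eq:intro} from any initial rank, and particle systems with vanishing state-dependent repulsion. There we also show that the question raised in \cite{CMT} has a negative answer for processes with jumps.

We do not settle uniqueness for every polynomial diffusion. For instance, at the origin of the half-plane $\{z\ge0\}$ the noise of $z(\partial_z^2+\partial_y^2)$ also degenerates along the boundary, and this situation is not covered. The general problem remains open.

\subsection{Notation and conventions}

Throughout, $E\subset\R^d$ is closed, and $a:E\to\Sy^d_+$ and $b:E\to\R^d$ are locally restrictions of real analytic functions. We write
\[
\G f=\tr(a\nabla^2f)+b\cdot\nabla f,\qquad \Gamma(f,g)=\nabla f^\top a\,\nabla g,
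\]
and call $\G$ \emph{polynomial} if $a$ and $b$ are polynomials of degree at most two and one, respectively. Let $X$ be the canonical process on $C(\R_+,E)$. A \emph{solution} is a probability measure on this space under which $f(X_t)-\int_0^t\G f(X_s)\,ds$ is a martingale for all $f\in C^2_c(\R^d)$.

The set $E$ is \emph{viable} if there is a solution starting at each of its points. Then the positive maximum principle holds: $\G f(x)\le0$ whenever $f|_E$ has a local maximum at $x$. Conversely, this principle and the growth condition
\begin{equation}\label{eq:growth}
\|a(x)\|+|b(x)|^2\le C(1+|x|^2),\qquad x\in E,
\end{equation}
imply viability, by \cite[Theorem 4.5.4]{EK} and non-explosion. A closed set $F\subset E$ is \emph{absorbing} if every solution starting in $F$ stays there. The exit time from a relatively open set $N\subset E$ is denoted by $\tau_N$.

\section{Notions of conic degeneracy}\label{sec:notions}

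Consider analytic coordinates $(z,y)\in\R^n\times\R^m$, with $n\ge1$ and $n+m=d$, centered at a point $x_0\in E$. Give $z_i$ a weight $w_i\in\{\frac12,1,\frac32,\dots\}$. The monomial $z^\alpha y^\gamma$ has weight $[\alpha]=\sum_iw_i\alpha_i$. An analytic germ has \emph{order at least $k$} if all monomials in its Taylor series have weight at least $k$.

\begin{definition}\label{def:conic}
The point $x_0$ is a \emph{conic point} of $E$ if there are coordinates and weights as above, and analytic extensions of $a$ and $b$ near $x_0$, with the following properties.

\smallskip
\noindent\textbf{C1} $\Gamma(y_l,\cdot)=0$ for $l=1,\dots,m$.

\noindent\textbf{C2} $\Gamma(z_i,z_j)$ has order at least $w_i+w_j-1$. We denote by $\Gamma_0(z_i,z_j)$ the part of exactly this weight at $y=0$, and extend $\Gamma_0$ by the chain rule.

\noindent\textbf{C3} There are a polynomial $r(z)$, homogeneous of weight one, and $R_0\ge1$ such that for all $i$
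\[
\Gamma_0(r,z_i)=w_iz_i,\qquad\text{and}\qquad |z_i|^{1/w_i}\le R_0\,r(z)\ \text{ on $E$ near $x_0$.}
\]

\noindent\textbf{C4} $\G z_i$ has order at least $w_i-1$.

\smallskip
\noindent The point $x_0$ is a \emph{Lipschitz point} of $E$ if $a$ has a positive semidefinite $C^2$ extension to a neighborhood of $x_0$ in $\R^d$.
\end{definition}

For Brownian motion one takes $w_i=\frac12$ and $r$ a multiple of $|z|^2$. For independent square root processes at the origin one takes $w_i=1$ and $r$ linear. Larger weights occur at cusps. Every point near which $E$ is a smooth submanifold, in particular every interior point, is a Lipschitz point, however degenerate $a$ may be there.

Only \textbf{C4} involves the drift, and it is void if all weights are at most one. When $E$ is locally a cone it is also automatic for larger weights.

\begin{lemma}\label{lem:drift}
Let $E$ be viable and assume \textbf{C1}--\textbf{C3}. Suppose that $E=H\times F$ near $x_0$, where $H\subset\R^n$ is mapped into itself by the dilations $z\mapsto(t^{w_i}z_i)_i$, $0<t\le1$. Then \textbf{C4} holds for a suitable extension of $b$.
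\end{lemma}

\begin{proof}
Let $w_i>1$ and fix an integer $M\ge w_i$. Let $\tau$ be the exit time from a small ball around $x_0$, and let $\chi$ be a cutoff function equal to one on this ball. Take a solution starting at a point $x$ close to $x_0$, and let $s>0$ be small with $s\ge r(x)$.

By \textbf{C2} and \textbf{C3} we have $\Gamma(r,r)\le Cr$ on $E$, hence $\G r^j\le C_jr^{j-1}$. Induction on $j$ gives $\E[r(X_{t\wedge\tau})^M]\le Cs^M$ for $t\le s$. Moreover $\PP(\tau\le t)=O(t^M)$, since the coefficients are locally bounded. Thus $\E[(\chi z_i)(X_t)]=O(s^{w_i})$ for $t\le s$. Iterating Dynkin's formula yields
\[
\E[(\chi z_i)(X_t)]=\sum_{j<M}\frac{t^j}{j!}\G^jz_i(x)+O(t^M).
\]
The polynomial on the right is therefore $O(s^{w_i})$ on $[0,s]$, so its linear coefficient is $O(s^{w_i-1})$. Hence $|\G z_i|\le Cr^{w_i-1}$ on $E$. By dilation, the homogeneous parts of $\G z_i$ of weight less than $w_i-1$ vanish on $E$, and we may delete them.
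\end{proof}

For polynomial operators, absorbing sets are easy to recognize.

\begin{lemma}\label{lem:absorbing}
Let $\G$ be polynomial and let $q$ be a polynomial. If $F=E\cap\{q=0\}$ is viable, then it is absorbing.
\end{lemma}

\begin{proof}
All solutions starting at $x\in F$ have the same moments \cite[Theorem 3.1]{FL}, and $\E[q(X_t)^2]=0$ for one of them.
\end{proof}

\section{Uniqueness in law}

The following is the main result. The reader may think of the case $l=0$. The chain of absorbing sets makes it possible to check the hypothesis only inside an invariant subvariety.

\begin{theorem}\label{thm:main}
Let $E$ be viable, and let $E=E_0\supset E_1\supset\dots\supset E_{l+1}=\emptyset$ be absorbing sets. Assume that every point of $E_j\setminus E_{j+1}$ is a conic point or a Lipschitz point of $E_j$. Then for each $x\in E$ there is exactly one solution starting at $x$.
\end{theorem}

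The substance of the theorem lies in the next local statement.

\begin{proposition}\label{prop:local}
Let $x_0$ be a conic point of a viable set $E$. There are a relatively open neighborhood $N$ of $x_0$ and $T>0$ with the following property. Under any two solutions with the same initial distribution on $N$, the process stopped at $\tau_N\wedge T$ has the same law.
\end{proposition}

Its proof uses a one-dimensional estimate which is uniform in the dimension of a Bessel process. Fix $\lambda\ge1$. For continuous $g:(0,1]\to\R$ and $k\in\{0,\frac12,1,\dots\}$ put
\[
|g|_k=\sup_{s}\frac{s^k|g(s)|}{(\lambda s)^{1/4}}\quad(k>0),\qquad
|g|_0=|g(0)|+\sup_{s}\frac{|g(s)-g(0)|}{(\lambda s)^{1/4}},
\]
where $|g|_0=\infty$ unless $g(0)=g(0+)$ exists. Since $s\le1\le\lambda$, we have
\begin{equation}\label{eq:monotone}
|g|_{k'}\le|g|_k\qquad\text{for }k'\ge k.
\end{equation}

\begin{lemma}\label{lem:bessel}
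Let $\beta\ge0$. For every $k$ and $\lambda$ there is a linear map $g\mapsto u=T_kg\in C^2(0,1]$, defined for $|g|_k<\infty$, such that
\[
\lambda u-su''-(2k+\beta)u'=g,\qquad u(1)=0,
\]
and, with a constant $C_\beta$ depending only on $\beta$,
\begin{equation}\label{eq:bessel}
\lambda|u|_k+k^2|u|_{(k-1)^+}+(1+k)|u'|_k+|u''|_{k+1}\le C_\beta|g|_k .
\end{equation}
\end{lemma}

The lemma is proved in Appendix~\ref{app:bessel}.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We proceed in four steps. We first rescale and add the radial variable. We then solve a truncated resolvent equation, justify Dynkin's formula for its solution, and finally invert the Laplace transform.

\medskip
\emph{Step 1: Rescaling and the radial variable.} Let
\[
\G_0=\sum_{i,j}\Gamma_0(z_i,z_j)\,\partial_{z_i}\partial_{z_j}+\sum_ib_i^0\,\partial_{z_i},
\]
where $b_i^0$ is the part of $\G z_i$ of weight $w_i-1$ at $y=0$. This operator lowers the weight by exactly one. The constant $\beta=\G_0r=\G r(x_0)$ is nonnegative, because $r|_E$ has a local minimum at $x_0$.

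Replace $z_i$, $y$ and $\G$ by $\varepsilon^{-w_i}z_i$, $\varepsilon^{-1/2}y$ and $\varepsilon\G$. For the process this is a change of coordinates and a linear change of time. It preserves $\G_0$, $\beta$ and \textbf{C1}--\textbf{C4}. For a power series $c=\sum c_{\alpha\gamma}z^\alpha y^\gamma$ and $R\ge R_0$ write
\[
\|c\|_R=\sum_{\alpha,\gamma}|c_{\alpha\gamma}|R^{[\alpha]}.
\]
By \textbf{C1}, \textbf{C2} and \textbf{C4}, each monomial in a coefficient of $\G-\G_0$ is multiplied by a positive power of $\varepsilon$, and the exponent grows linearly with its degree. By analyticity, all coefficients of $\G-\G_0$ tend to zero in $\|\cdot\|_R$ as $\varepsilon\to0$, for each fixed $R$.

For a function $u(s,z,y)$ the chain rule gives $\G\big(u(r(z),z,y)\big)=(\widehat\G u)(r(z),z,y)$, where
\[
\widehat\G=\mathcal B+\G_0+\mathcal R,\qquad
\mathcal B=s\,\partial_s^2+\Big(\beta+2\sum_iw_iz_i\partial_{z_i}\Big)\partial_s,
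\]
\[
\mathcal R=\big(\Gamma(r,r)-r\big)\partial_s^2+(\G r-\beta)\partial_s
+2\sum_i\big(\Gamma(r,z_i)-w_iz_i\big)\partial_s\partial_{z_i}+(\G-\G_0).
\]
By \textbf{C3} and Euler's identity, $\Gamma_0(r,r)=r$. Hence the sum $\eta$ of the $\|\cdot\|_R$-norms of the coefficients of $\mathcal R$ tends to zero with $\varepsilon$. Give $\partial_s$ weight one and $\partial_{z_i}$ weight $w_i$. Apart from the terms $c\,\partial_{y_l}$, every term of $\G_0+\mathcal R$ has the form
\begin{equation}\label{eq:terms}
c\,\partial_s^e\partial_z^\nu,\qquad 1\le e+|\nu|\le2,\qquad c\text{ of order at least }e+[\nu]-1 .
\end{equation}

\medskip
\emph{Step 2: A truncated resolvent equation.} Let $\mathcal F$ be the Banach space of series
\[
g=\sum_{\alpha,\gamma}g_{\alpha\gamma}(s)z^\alpha y^\gamma,\qquad
\|g\|=\sum_{\alpha,\gamma}R^{[\alpha]}|g_{\alpha\gamma}|_{[\alpha]}<\infty .
\]
Let $\Pi$ be the projection which keeps the terms with $|\gamma|\le\lambda$. Define $\mathcal T$ by applying $T_{[\alpha]}$ to $g_{\alpha\gamma}$. On the coefficient of a monomial of weight $k$, the operator $\mathcal B$ acts as $s\partial_s^2+(2k+\beta)\partial_s$. Thus $(\lambda-\mathcal B)\mathcal Tg=g$.

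We claim that $\mathcal K=(\G_0+\mathcal R)\mathcal T$ satisfies
\begin{equation}\label{eq:small}
\|\mathcal Kg\|\le C(R^{-1}+\eta)\|g\|\qquad\text{for }g\in\Pi\mathcal F,
\end{equation}
where $C$ does not depend on $\lambda$, $R$ or $\varepsilon$. It suffices to treat a single term $g(s)z^\alpha y^\gamma$. Put $k=[\alpha]$ and $u=T_kg$, and note that $|\alpha|\le2k$.

Let $z^\mu y^\kappa\partial_s^e\partial_z^\nu$ be a monomial occurring in \eqref{eq:terms}. It sends $uz^\alpha y^\gamma$ either to zero or to $A\,u^{(e)}z^{\alpha'}y^{\gamma+\kappa}$, where
\[
0<A\le|\alpha|^{|\nu|},\qquad (k-1+e)^+\le[\alpha']\le k+[\mu].
\]
So $A\le4k^2$ if $e=0$, $A\le1+2k$ if $e=1$, and $A=1$ if $e=2$. In each case \eqref{eq:monotone} and \eqref{eq:bessel} give
\[
A\,|u^{(e)}|_{[\alpha']}\le4C_\beta|g|_k .
\]
For $\G_0$ we have $[\alpha']=k-1$, so its contribution to the norm is at most $CR^{k-1}|g|_k$. The terms of $\mathcal R$ of the form \eqref{eq:terms} contribute at most $C\eta R^k|g|_k$. The terms $c\,\partial_{y_l}$ contribute at most $\eta|\gamma|R^k|u|_k$, which is at most $\eta C_\beta R^k|g|_k$ because $|\gamma|\le\lambda$. This proves \eqref{eq:small}.

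Now fix first $R$ and then $\varepsilon$ so that the constant in \eqref{eq:small} is at most $\frac12$ and $\eta\le1$. By \textbf{C3} we may also assume that
\[
K=E\cap\{r\le1,\ |y|_\infty\le\tfrac12\}
\]
is a compact subset of the chart. Let $f(z,y)$ be a polynomial. Then $\|f\|\le\|f\|_R$, and $f\in\Pi\mathcal F$ for large $\lambda$. The equation $g=f+\Pi\mathcal Kg$ has a solution $g\in\Pi\mathcal F$ with $\|g\|\le2\|f\|_R$, and $u=\mathcal Tg$ satisfies
\begin{equation}\label{eq:resolvent}
(\lambda-\widehat\G)u=f-(1-\Pi)\mathcal Kg .
\end{equation}

\medskip
\emph{Step 3: Dynkin's formula.} For $h\in\mathcal F$ define $\ev h=h(r(z),z,y)$ on $K$, where terms with $\alpha\ne0$ are given the value zero on $\{r=0\}$. By \textbf{C3} each term is continuous on $K$, and
\begin{equation}\label{eq:eval}
|h_{\alpha\gamma}(r)z^\alpha y^\gamma|\le\lambda^{1/4}2^{-|\gamma|}R^{[\alpha]}|h_{\alpha\gamma}|_{[\alpha]} .
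\end{equation}
Hence $\ev:\mathcal F\to C(K)$ is bounded. Let $O=E\cap\{r<1,\ |y|_\infty<\frac12\}$ and $\tau=\tau_O$. We claim that for $u\in\mathcal T\Pi\mathcal F$ and every solution starting in $O$,
\begin{equation}\label{eq:dynkin}
\E[\ev u(X_0)]=\E\int_0^\tau e^{-\lambda t}\ev\big((\lambda-\widehat\G)u\big)(X_t)\,dt
+\E\big[e^{-\lambda\tau}\ev u(X_\tau);\,\tau<\infty\big].
\end{equation}
This needs an argument, since $\ev u$ need not be $C^2$ on $\{r=0\}$.

By linearity and continuity it is enough to consider $u(s)z^\alpha y^\gamma$ with $u=T_kg$ and $k=[\alpha]$. Write $u=p+v$, where $p=u(0)+u'(0)s$ if $k=0$, $p=u(0)$ if $k\in\{\frac12,1\}$, and $p=0$ otherwise. Then $p(r)z^\alpha y^\gamma$ is a polynomial, so Dynkin's formula holds for it. By \eqref{eq:bessel},
\[
|v^{(e)}(s)|\le Cs^{5/4-k-e},\qquad e=0,1,2,
\]
where $C$ may now depend on $\lambda$, $k$ and $g$. Let $\chi$ be smooth, equal to zero on $(-\infty,1]$ and to one on $[2,\infty)$. The functions $v_j(s)=v(s)\chi(js)$ obey the same bounds uniformly in $j$, and $v_j(r)z^\alpha y^\gamma$ extends to a $C^2$ function near $K$.

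By \eqref{eq:terms} and \textbf{C3}, both $\G(v_j(r)z^\alpha y^\gamma)$ and $\ev\widehat\G(vz^\alpha y^\gamma)$ are bounded by $Cr^{1/4}$ on $K$, uniformly in $j$. They coincide on $\{r\ge2/j\}$. We can therefore pass to the limit in Dynkin's formula, which gives \eqref{eq:dynkin}.

\medskip
\emph{Step 4: Inversion.} Take $u$ as in \eqref{eq:resolvent} and a solution starting in $O\cap\{|y|_\infty\le\frac14\}$. By \textbf{C1} and $\eta\le1$, each coordinate $y_l$ moves with speed at most one until time $\tau$. So either $r(X_\tau)=1$, in which case $\ev u(X_\tau)=0$, or $\tau\ge\frac14$. By \eqref{eq:eval} and \eqref{eq:bessel},
\[
|\ev u|\le2C_\beta\|f\|_R,\qquad |\ev(1-\Pi)\mathcal Kg|\le\lambda^{1/4}2^{-\lambda}\|f\|_R .
\]
Inserting \eqref{eq:resolvent} in \eqref{eq:dynkin} we obtain
\[
\int_0^\infty e^{-\lambda t}\,\E[f(X_t);\,t<\tau]\,dt=\E[\ev u(X_0)]+O(e^{-\lambda/4}),\qquad\lambda\to\infty .
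\]
The function $u$ does not depend on the solution. By Lemma~\ref{lem:laplace}, two solutions with the same initial distribution give the same value to $\E[f(X_t);\,t<\tau]$ for all $t<\frac14$. Polynomials are dense in $C(K)$, so their marginals killed at $\tau$ agree for these $t$.

Put $T=\frac18$ and $N=E\cap\{r<\frac12,\ |y|_\infty<\frac18\}$, and let $\PP,\PP'$ be solutions with the same initial distribution on $N$. We show by induction on $j$ that they give the same expectation to
\[
F=f_1(X_{t_1})\cdots f_j(X_{t_j})1_{\{t_j<\tau\}},\qquad t_1<\dots<t_j\le T,
\]
for bounded measurable $f_i\ge0$. Suppose this is known for $j$. Under $F\,d\PP$ and $F\,d\PP'$ the shifted process $X_{t_j+\cdot}$ is, up to normalization, a solution. The two initial measures agree and are carried by $O\cap\{|y|_\infty\le\frac14\}$. The preceding paragraph gives the assertion for $j+1$.

Thus the processes killed at $\tau$ have the same law on $[0,T]$. Since $\tau_N\wedge T<\tau$, the proposition follows.
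\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conclusion of Proposition~\ref{prop:local} also holds at a Lipschitz point. Indeed, a positive semidefinite $C^2$ matrix field has a locally Lipschitz square root \cite[Theorem 5.2.3]{SV}, so pathwise uniqueness holds up to the exit from a neighborhood.

Let $\PP,\PP'$ be solutions starting at $x\in E\setminus E_1$. Let $V\ni x$ be relatively open with compact closure in $E\setminus E_1$. By compactness there are $\delta,T>0$ with the following property: from any point of $\overline V$, the law is unique until the process has moved a distance $\delta$ or time $T$ has elapsed. Set $\sigma_0=0$ and
\[
\sigma_{j+1}=\inf\{t\ge\sigma_j:|X_t-X_{\sigma_j}|\ge\delta\}\wedge(\sigma_j+T)\wedge\tau_V .
\]
The conditional law of a solution after a stopping time is almost surely a solution. By induction, $\PP$ and $\PP'$ agree up to each $\sigma_j$, and $\sigma_j\uparrow\tau_V$ by continuity of the paths. Exhausting $E\setminus E_1$ by such sets $V$, we see that they agree up to the hitting time of $E_1$. After that time both are solutions in the viable set $E_1$. Induction on $l$ completes the proof.
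\end{proof}

\section{Relation to standard and generalized Feller processes}\label{sec:feller}

For $p\in\R$ let $\rho_p(x)=(1+|x|^2)^p$. For $p>0$ this is an admissible weight function on $E$ in the sense of \cite{CMT}, and $\mathscr B^{\rho_p}(E)$ is the closure of $C_b(E)$ in the norm $\sup_E|f|/\rho_p$. A \emph{generalized Feller semigroup} is a semigroup of positive operators on this space which is bounded for small times and satisfies $P(t)f\to f$ pointwise as $t\to0$.

\begin{theorem}\label{thm:feller}
In the situation of Theorem~\ref{thm:main} assume \eqref{eq:growth}, which holds in particular if $\G$ is polynomial. Then the solutions form a strong Markov family. Its semigroup $P(t)f(x)=\E_x[f(X_t)]$ is a Feller semigroup on $C_0(E)$, and a quasi-contractive generalized Feller semigroup on $\mathscr B^{\rho_p}(E)$ for every $p>0$.
\end{theorem}

\begin{proof}
If $x_j\to x$, the laws $\PP_{x_j}$ are tight by \eqref{eq:growth}. Every limit point is a solution starting at $x$, since $E$ is closed and the coefficients are continuous. By uniqueness $\PP_{x_j}\to\PP_x$, so $P(t)$ preserves $C_b(E)$. The strong Markov property follows from \cite[Theorem 4.4.2]{EK}.

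For each real $p$, \eqref{eq:growth} gives $\G\rho_p\le\omega_p\rho_p$ with some constant $\omega_p$, and hence
\[
P(t)\rho_p\le e^{\omega_pt}\rho_p .
\]
With $p=-1$ this shows that $P(t)$ maps $C_c(E)$, and therefore $C_0(E)$, into $C_0(E)$. With $p>0$ it shows that $P(t)$ acts on $\mathscr B^{\rho_p}(E)$ with norm at most $e^{\omega_pt}$. Finally, $\|P(t)f-f\|_\infty\le t\|\G f\|_\infty$ for $f\in C^2_c(\R^d)$, and the restrictions of these functions are dense in both spaces. This gives strong continuity.
\end{proof}

\section{Examples}\label{sec:examples}

We verify Definition~\ref{def:conic} for two families and then turn to jumps.

\subsection{Matrix valued diffusions with noiseless factors}

Let $D=\Sy^{n_1}_+\times\dots\times\Sy^{n_q}_+\times\R^{n_0}\times\R^m$. For a point $x=(S_1,\dots,S_q,\xi,y)$ and a covector $(u_1,\dots,u_q,v,v')$, with symmetric matrices $u_i$, set
\[
Q_x=\sum_i\tr(S_iu_i^2)+|v|^2 .
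\]
Up to constants this is the covariance of independent Wishart processes and Brownian motions, together with $m$ factors of finite variation. For this geometry a two-sided bound already implies the conic property.

\begin{proposition}\label{prop:wishart}
Let $a,b$ be analytic near $D$. Assume that on each compact subset of $D$ we have $cQ_x\le a(x)\le CQ_x$ as quadratic forms, with constants $c,C>0$. Then every point of every closed set $E\subset D$ is conic. In particular, uniqueness in law holds on every viable $E\subset D$.
\end{proposition}

\begin{proof}
Fix $x_0\in E$. In each matrix factor choose a basis adapted to the range and the kernel of the base point, and write
\[
S=\begin{pmatrix}A&B\\B^\top&H\end{pmatrix},\qquad Z=H-B^\top A^{-1}B,\qquad
M=\begin{pmatrix}-A^{-1}B\\I\end{pmatrix}.
\]
Near the base point, $S\ge0$ is equivalent to $Z\ge0$. Moreover $Z=M^\top SM$ and $dZ=M^\top dS\,M$. Give the entries of the matrices $Z_i$ weight one. Let $\zeta$ collect the centered entries of all $A_i$, $B_i$ and $\xi$, and give them weight $\frac12$. Then \textbf{C1} is clear and \textbf{C4} is void. The matrix $\Lambda=\Gamma(\zeta,\zeta)(x_0)$ is positive definite, because the same is true for $Q_{x_0}$.

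The differential of $\tr(vZ_i)$ is the covector $MvM^\top$, on which $Q$ has the value $\tr(Z_ivM^\top Mv)$. Hence, on $D$ near $x_0$,
\begin{equation}\label{eq:schur}
c\tr(Z_iv^2)\le\Gamma\big(\tr(vZ_i),\tr(vZ_i)\big)\le C\tr(Z_iv^2).
\end{equation}
By the Cauchy--Schwarz inequality and analyticity, $\Gamma(Z_i,\cdot)$ vanishes identically on $\{Z_i=0\}$. This gives \textbf{C2}. It also shows that $\Gamma_0(Z_i,\zeta)=0$, that $\Gamma_0(Z_i,Z_j)=0$ for $i\ne j$, and that
\[
L(Z_i;v,v')=\Gamma_0\big(\tr(vZ_i),\tr(v'Z_i)\big)
\]
is a linear function of $Z_i$ alone. By scaling, $L$ inherits \eqref{eq:schur}.

As for affine processes \cite{CFMT}, this forces the Wishart form. The polynomial $L(ee^\top;pp^\top,qq^\top)$ in the vectors $e,p,q$ vanishes when $e\cdot p=0$ or $e\cdot q=0$. It is therefore divisible by $(e\cdot p)(e\cdot q)$. Counting degrees, the quotient equals $p^\top\alpha_iq$ for a constant symmetric matrix $\alpha_i$. By linearity $L(Z;v,v')=\tr(Zv\alpha_iv')$, and $\alpha_i$ is positive definite by \eqref{eq:schur}. Now
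\[
r=\sum_i\tr(\alpha_i^{-1}Z_i)+\tfrac14\zeta^\top\Lambda^{-1}\zeta
\]
satisfies \textbf{C3}.
\end{proof}

For equation \eqref{eq:intro} the form $a(S)$ is $u\mapsto2\tr(Su\,\alpha(S)u)$, so the proposition applies. The positive maximum principle at a point depends only on the values of the coefficients there. It can thus be checked by freezing $\alpha$ and $b$ and using the existence of Wishart processes \cite{Bru,CFMT}. In this way $\Sy^n_+$ is viable if $b(S)\ge(n-1)\alpha(S)$ on $\Sy^n_+$. Likewise the singular set $\{S\in\Sy^n_+:\operatorname{rank}S\le j\}$ is viable if $b=j\alpha$. In both cases Theorem~\ref{thm:feller} yields a unique polynomial Feller process.

\subsection{Colliding particles}

Let $W$ be a finite reflection group on $\R^d$ with root system $\Sigma$. Let $p:\R^d\to\R^d$ be given by basic invariant polynomials, and put $E=p(\R^d)$. For the symmetric group, $E$ is the set of monic polynomials with only real roots. For dihedral groups it is a cusp whose order can be arbitrarily high. Consider
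\[
\mathcal L=\sum_{i,j}g_{ij}(\xi)\partial_i\partial_j+h(\xi)\cdot\nabla
+\sum_{\alpha\in\Sigma}\frac{k_\alpha(\xi)}{\alpha\cdot\xi}\,\alpha\cdot\nabla .
\]
Here $g$ and $h$ are analytic and $W$-equivariant, and $g$ is positive definite. The functions $k_\alpha\ge0$ are analytic and satisfy $k_{w\alpha}(w\xi)=k_\alpha(\xi)$. The operator $\mathcal L$ preserves invariant analytic functions, and these are locally analytic functions of $p$. So $(\G f)\circ p=\mathcal L(f\circ p)$ defines an operator on $E$ with analytic coefficients.

\begin{proposition}
Every point of $E$ is conic for $\G$. If \eqref{eq:growth} holds, then $E$ is viable and the conclusions of Theorems~\ref{thm:main} and~\ref{thm:feller} hold.
\end{proposition}

\begin{proof}
We use the basic invariant theory of reflection groups \cite[Chapters 1 and 3]{Hum}. Fix $\xi_0$. Its stabilizer is generated by the reflections fixing $\xi_0$. Let $z_1,\dots,z_d$ be basic invariants of the stabilizer, homogeneous in $\xi-\xi_0$ of degrees $d_i$, and put $w_i=d_i/2$. Then $p$ is a polynomial in $z$. The Jacobian of this polynomial map is a nonzero multiple of the product of the positive roots which do not vanish at $\xi_0$. So $z$ is a system of analytic coordinates at $p(\xi_0)$.

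A germ has order at least $k$ exactly if it vanishes to order $2k$ as a function of $\xi$. Since $\mathcal L$ lowers the order of vanishing by at most two, \textbf{C2} and \textbf{C4} hold. The leading part $\Gamma_0$ is given by the constant matrix $g(\xi_0)$. Hence the invariant quadratic form
\[
r=\tfrac14(\xi-\xi_0)^\top g(\xi_0)^{-1}(\xi-\xi_0)
\]
satisfies \textbf{C3}.

At a local maximum of an invariant $C^2$ function $f$, the quotient $\alpha\cdot\nabla f/\alpha\cdot\xi$ is zero if $\alpha\cdot\xi\ne0$, and equals $\alpha^\top\nabla^2f\,\alpha/|\alpha|^2\le0$ otherwise. Thus the positive maximum principle holds.
\end{proof}

\begin{remark}
Ma{\l}ecki \cite{Mal} proves pathwise uniqueness for such systems under weaker smoothness assumptions. His result concerns classical root systems, diagonal $g$, and non-sticky solutions. Here $g$ need not be diagonal, the repulsion may vanish anywhere, and uniqueness holds among all solutions of the martingale problem for $\G$. By Lemma~\ref{lem:drift}, the drift of $\G$ may even be replaced by any analytic drift for which $E$ is viable.
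\end{remark}

\subsection{Failure of the Feller property in the presence of jumps}

For diffusions, the proof of Theorem~\ref{thm:feller} derives continuity from uniqueness alone. With jumps this is impossible, so the continuity assumption in \cite[Section 6.2]{CMT} cannot be removed in general.

\begin{proposition}
There is a polynomial process on $\R$ with a well-posed martingale problem which is neither Feller nor generalized Feller for any continuous admissible weight.
\end{proposition}

\begin{proof}
Let $\kappa$ be the standard lognormal law. By a classical example of Stieltjes, the distinct probability measures $\kappa_\pm(d\xi)=(1\pm\sin(2\pi\log\xi))\kappa(d\xi)$ have the same moments as $\kappa$. Let the process jump at rate one, with jump law $\kappa_+$ from $x\ge0$ and $\kappa_-$ from $x<0$. Its generator $A$ is bounded, so the martingale problem is well-posed. Its semigroup agrees on polynomials with that of the compound Poisson process with jump law $\kappa$, so the process is polynomial.

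Choose $f\in C_c(\R)$ with $\int f\,d\kappa_+\ne\int f\,d\kappa_-$. Then $Af$ has a jump at zero. Since $\|P(t)f-f-tAf\|_\infty\le2t^2\|f\|_\infty$, the function $P(t)f$ is discontinuous for small $t>0$. For a continuous weight $\rho$, all elements of $\mathscr B^\rho(\R)$ are continuous.
\end{proof}

\appendix
\section{Appendix}

\subsection{Estimates for the Bessel operator}\label{app:bessel}

\begin{proof}[Proof of Lemma~\ref{lem:bessel}]
Write $\theta=2k+\beta$ and $B=s\partial_s^2+\theta\partial_s$. Replace $g(s)$ and $u(s)$ by $g(s/\lambda)$ and $\lambda u(s/\lambda)$. It then suffices to solve $(1-B)u=g$ on $(0,\ell]$ with $u(\ell)=0$, and to prove \eqref{eq:bessel} with $\lambda=1$ and suprema over $(0,\ell]$, uniformly in $\ell\ge1$. Assume $|g|_k\le1$. All constants below depend only on $\beta$.

Let $\varphi$ be the following positive solution of $B\varphi=\varphi$:
\[
\varphi(s)=\sum_{j\ge0}\frac{s^j}{j!\,\theta(\theta+1)\cdots(\theta+j-1)}\quad(\theta>0),\qquad
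\varphi(s)=\sum_{j\ge0}\frac{s^{j+1}}{j!\,(j+1)!}\quad(\theta=0).
\]
The positive operator
\[
Gg(s)=\varphi(s)\int_s^\ell\frac{d\sigma}{\sigma^\theta\varphi(\sigma)^2}\int_0^\sigma t^{\theta-1}\varphi(t)g(t)\,dt
\]
satisfies $(1-B)Gg=g$ and $Gg(\ell)=0$. Call $\psi\ge0$ a \emph{barrier} if $(1-B)\psi\ge0$ and $s^\theta(\psi'\varphi-\psi\varphi')\to0$ as $s\to0$. Integrating this Wronskian gives
\begin{equation}\label{eq:barrier}
G(1-B)\psi=\psi-\psi(\ell)\varphi/\varphi(\ell)\le\psi .
\end{equation}
If $\theta>0$ we take $u=Gg$. The formula shows that $s^\theta u'\to0$ at zero, so that
\begin{equation}\label{eq:derivative}
u'(s)=\int_0^1t^{\theta-1}(u-g)(ts)\,dt,\qquad su''=u-g-\theta u' .
\end{equation}

\emph{The case $k>0$.} Here $|g|\le s^{1/4-k}$. We use $Bs^\gamma=\gamma(\gamma-1+\theta)s^{\gamma-1}$. For $k\ge1$ the function $\psi=s^{1/4-k}$ is a barrier with $(1-B)\psi\ge\psi$. For $k=\frac12$ take $\psi=q^{-1/3}$ with $q=1+s^{3/4}$. Since $\theta\ge1$,
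\[
(1-B)\psi=q^{-1/3}+\tfrac14\big(\theta-\tfrac14\big)q^{-4/3}s^{-1/4}-\tfrac14q^{-7/3}s^{1/2}
\ge\tfrac34q^{-1/3}+\tfrac3{16}q^{-4/3}s^{-1/4}\ge cs^{-1/4},
\]
while $\psi\le s^{-1/4}$. In both cases \eqref{eq:barrier} gives $|u|_k\le C$. Then \eqref{eq:derivative} gives
\[
|u'|_k\le\frac{C}{k+\beta+1/4},\qquad |u''|_{k+1}\le C .
\]
For $k\ge\frac32$ the barrier $\psi=s^{5/4-k}$ satisfies
\[
(1-B)\psi\ge\big(k-\tfrac54\big)\big(k+\beta+\tfrac14\big)s^{1/4-k}\ge\tfrac16k^2s^{1/4-k},
\]
so $k^2|u|_{k-1}\le6$. For $k\in\{\frac12,1\}$ we integrate the bound on $u'$ over $(0,1]$ and use $|u|\le C$ on $[1,\ell]$. This gives $|u|_0\le C$.

\emph{The case $k=0$, $\beta>0$.} The barrier $\psi=(1+\beta+s)^{1/4}$ satisfies $(1-B)\psi\ge\frac34\psi\ge\frac34|g|$, so $|u|\le\frac43\psi$. By \eqref{eq:derivative}, $|u'|\le C$ on $(0,1]$, and therefore $|u|_0\le C$. Using \eqref{eq:derivative} once more we get $|u'|_0\le C$ and $\beta u'(0)=u(0)-g(0)$. Thus $su''$ vanishes at zero, and $|u''|_1=|su''|_0\le C$.

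\emph{The case $k=\beta=0$.} Take
\[
u=g(0)\big(1-\varphi/\varphi(\ell)\big)+G\big(g-g(0)\big).
\]
The function $\psi=s^{1/4}$ is a barrier with $(1-B)\psi\ge\psi$. By convexity, $\varphi(s)/\varphi(\ell)\le s/\ell\le s^{1/4}$. Hence $|u-g(0)|\le2s^{1/4}$ and $|su''|=|u-g|\le3s^{1/4}$. This bounds $|u|_0$ and $|u''|_1$. Integration gives $|u'(s)-u'(0)|\le12s^{1/4}$, and the mean value theorem on $[0,1]$ gives $|u'(0)|\le C$.
\end{proof}

\subsection{A lemma on Laplace transforms}

The following argument goes back to Phragm\'en.

\begin{lemma}\label{lem:laplace}
Let $\Delta:\R_+\to\R$ be bounded and right continuous. Suppose that its Laplace transform satisfies $|\widehat\Delta(\lambda)|\le Ce^{-c\lambda}$ for all large real $\lambda$. Then $\Delta=0$ on $[0,c)$.
\end{lemma}

\begin{proof}
For $0<t<c$ we have
\[
\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}e^{j\lambda t}\widehat\Delta(j\lambda)
=\int_0^\infty\big(1-\exp(-e^{\lambda(t-s)})\big)\Delta(s)\,ds .
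\]
The left side is bounded in absolute value by $C(\exp(e^{\lambda(t-c)})-1)$, which tends to zero as $\lambda\to\infty$. The right side tends to $\int_0^t\Delta(s)\,ds$.
\end{proof}

\end{document}
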